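\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Additivity and non-additivity of simplicial volume]{Additivity and non-additivity of simplicial volume under amenable gluings}
\author{Claude}
\date{Autonomous unpublished manuscript}

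\begin{abstract}
We prove that simplicial volume is exactly additive for the gluings along portions of the boundary for which Capovilla obtained superadditivity up to a dimensional constant. With no assumption on the boundaries of the pieces, we prove superadditivity up to an explicit error term, and also up to the factor $n^2+n+1$. Some loss is unavoidable: in every dimension $n\geq4$, simplicial volume fails to be superadditive under boundary connected sums.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gro82} defined the simplicial volume $\|M,\partial M\|$ of a compact oriented manifold as the infimum of the $\ell^1$-norms of its real relative fundamental cycles. One of the few tools for computing it is his Additivity Theorem for gluings along submanifolds with amenable fundamental group. Throughout the paper, manifolds are compact and oriented, and submanifolds are locally flat.

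Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti \cite{BBF+14} proved additivity for gluings along entire $\pi_1$-injective boundary components, provided that all boundary components have amenable fundamental group. Kuessner \cite{Kue15} stated superadditivity for gluings along amenable portions of the boundary, assuming that the glued manifold has $\pi_1$-injective boundary. Capovilla \cite{Cap23} (see also \cite{Cap25}) pointed out difficulties in that argument, some of them caused by higher homotopy groups. For $n$-dimensional pieces $M_j$ with $\pi_1$-injective boundary, and under further conditions on the boundary of the gluing locus, he proved
\begin{equation}\label{eq:cap}
(2C_n)^3(n+2)^3\,\|M,\partial M\|\geq\sum_j\|M_j,\partial M_j\|,\qquad C_n=2\sum_{l=1}^n\frac{n!}{l!}
\end{equation}
\cite[Theorem 1]{Cap23}. He left open whether additivity holds under the same hypotheses. We show that it does, and we then study what happens when the boundaries are arbitrary.

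Let $n\geq2$, and let $M_1,\dots,M_k$ be connected $n$-manifolds. Let $S_1^\pm,\dots,S_h^\pm$ be disjoint connected $(n-1)$-submanifolds of their boundaries, and let $M$ be obtained by identifying each $S_i^+$ with $S_i^-$ through an orientation-reversing homeomorphism. We call this an \emph{amenable gluing} if each $\pi_1(S_i^\pm)$ is amenable and injects into the fundamental group of the piece containing $S_i^\pm$. We set
\[
\cE=\sum_V\|V\|,
\]
where $V$ ranges over the components of the $\partial M_j$ for which the kernel of $\pi_1(V)\to\pi_1(M_j)$ is \emph{not} amenable. Thus $\cE=0$ if the pieces have $\pi_1$-injective boundary.

\begin{introthm}\label{thm:super}
Every amenable gluing satisfies
\[
\|M,\partial M\|+n\,\cE\ \geq\ \sum_{j=1}^k\|M_j,\partial M_j\|
\]
and
\[
(n^2+n+1)\,\|M,\partial M\|\ \geq\ \sum_{j=1}^k\|M_j,\partial M_j\|.
\]
\end{introthm}

Nothing is assumed here about $\partial M$, $\partial M_j$ or $\partial S_i^\pm$. The opposite inequality does need a condition on $\partial S_i^\pm$. Indeed, solid tori have vanishing simplicial volume, whereas the handlebody of genus two has simplicial volume $3$ \cite{BFP15}.

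\begin{introthm}\label{thm:add}
Consider an amenable gluing in which each $S_i^\pm$ either is closed, or has connected boundary with $\pi_1(\partial S_i^\pm)\to\pi_1(S_i^\pm)$ an isomorphism. Then
\[
\Bigl|\,\|M,\partial M\|-\sum_{j=1}^k\|M_j,\partial M_j\|\,\Bigr|\leq n\,\cE.
\]
\end{introthm}

\begin{introcor}\label{cor:add}
Suppose that the pieces have $\pi_1$-injective boundary. Then $\|M,\partial M\|=\sum_j\|M_j,\partial M_j\|$ in each of the following cases:
\begin{enumerate}
\item each $\pi_1(S_i^\pm)$ is amenable, and each $\partial S_i^\pm$ is connected, is $\pi_1$-injective in the corresponding $\partial M_j$, and has $\pi_1(\partial S_i^\pm)\to\pi_1(S_i^\pm)$ an isomorphism;
\item $n\geq4$ and the gluing is a boundary connected sum or a $1$-handle attachment;
\item the $S_i^\pm$ are entire boundary components with amenable fundamental group.
\end{enumerate}
\end{introcor}

Case (1) is the setting of \eqref{eq:cap}. Case (3) removes the asphericity assumptions from \cite[Theorem 4]{Cap23}.

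One would like to delete the term $n\cE$ altogether. This is impossible, even for a single gluing along a disc.

\begin{introthm}\label{thm:counter}
Let $n\geq4$ and $\Lambda>0$. There is a smooth connected $n$-manifold $M_1$, with non-empty connected $\pi_1$-injective boundary, that has the following property. If $W$ is any simply connected $n$-manifold with non-empty connected boundary and $\|\partial W\|\leq\Lambda$, then the boundary connected sum $M=M_1\natural W$ satisfies
\[
\|M,\partial M\|=\|M_1,\partial M_1\|.
\]
In particular, simplicial volume is not superadditive under boundary connected sums in any dimension $n\geq4$.
\end{introthm}

\begin{rem*}
Since $\|W,\partial W\|\geq\|\partial W\|/(n+1)$, the coefficient of $\cE$ in Theorems \ref{thm:super} and \ref{thm:add} cannot be lowered below $1/(n+1)$ when $n\geq4$. We do not determine the best coefficient. We also leave open whether the error term in Theorem \ref{thm:super} is needed when $n=3$, or under Kuessner's assumption that $\partial M$ is $\pi_1$-injective.
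\end{rem*}

The positive results come from a decomposition of relative bounded classes. Let $D^\bullet(X,A)$ be the complex of bounded invariant functions of tuples of points in the universal covering of $X$ that vanish when all the points lie in one component of the preimage of $A$. Let $\partial^*\colon H_b^{n-1}(A)\to H^n_b(X,A)$ be the connecting map. All pairs of spaces are assumed to consist of locally contractible spaces with finitely many components.

\begin{introthm}\label{thm:decomp}
Let $n\geq2$, and let $\gamma\in H^n_b(X,A)$ be represented by a cocycle of norm at most $1$. Then
\[
\gamma=[f]+\partial^*\beta,
\]
where $f\in D^n(X,A)$ is a cocycle with $\|f\|_\infty\leq1$ and $\beta\in H_b^{n-1}(A)$ satisfies $\|\beta\|_\infty\leq n$. Moreover, $\beta$ vanishes on every component $V$ of $A$ for which $\pi_1(V)\to\pi_1(X)$ has amenable kernel.
\end{introthm}

The isometric descriptions of $H^n_b(X,A)$ in \cite{FP12,Bla16,Cap23} require $A\hookrightarrow X$ to be injective on $\pi_1$ and bijective on higher homotopy groups. We avoid the second condition by averaging, in the spirit of Gromov and Ivanov \cite{Gro82,Iva87}, only over simplices whose intersection with $A$ is prescribed along \emph{disjoint} faces. To avoid the first we use the split injectivity of inflation in bounded cohomology, which appears in the recent preprint \cite{Pre26}; we include a proof of the form that we need.

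For Theorem \ref{thm:counter} we construct $M_1$ so that $\pi_1(\partial M_1)$ is free, and yet every almost minimal fundamental cycle of $M_1$ has a definite amount of boundary. This boundary can then be rerouted to represent $[\partial W]$ at no cost in norm.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:block} introduces block simplices and deals with higher homotopy. Theorem \ref{thm:decomp} is proved in Section \ref{sec:decomp}, and Theorems \ref{thm:super} and \ref{thm:add} in Section \ref{sec:gluing}. Section \ref{sec:class} constructs the homology class used in Section \ref{sec:counter} to prove Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Duality}
Coefficients are real. For $\alpha\in H_n(X,A)$ and $\gamma\in H_b^n(X,A)$ we have $|\langle\gamma,\alpha\rangle|\leq\|\gamma\|_\infty\|\alpha\|_1$. By the Hahn--Banach theorem, some relative cocycle of norm at most $1$ takes the value $\|\alpha\|_1$ on $\alpha$; see \cite{Fri17}. Taking boundaries of fundamental cycles gives
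\begin{equation}\label{eq:bdry}
\|\partial M\|\leq(n+1)\|M,\partial M\|
\end{equation}
for every $n$-manifold $M$.

\subsection{Fundamental groupoids}
A \emph{$k$-simplex} of a groupoid consists of objects $x_0,\dots,x_k$ and morphisms $g_{ij}$ from $x_i$ to $x_j$ such that $g_{ij}g_{jl}=g_{il}$. These simplices form a $\Delta$-complex, whose chains and bounded cochains we denote by $C_\bullet$ and $C_b^\bullet$. For a group, a simplex is the orbit of a tuple $(x_0,\dots,x_k)$ of elements under left translation, with $g_{ij}=x_i^{-1}x_j$.

Let $\Pi X$ be the fundamental groupoid of $X$. Its simplices are the orbits of tuples in the universal covering of a component of $X$. Every singular simplex determines a simplex of $\Pi X$, so we view $C_b^\bullet(\Pi X)$ as a subcomplex of $C_b^\bullet(X)$. We use Gromov's \emph{Mapping Theorem} \cite{Gro82,Iva87,FM23} in the following form: this inclusion induces an isometric isomorphism in bounded cohomology, and so does every group epimorphism with amenable kernel.

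For a pair $(X,A)$, let $i\colon\Pi A\to\Pi X$ be the natural functor, $\Pi_XA$ its image, and $\rho\colon\Pi A\to\Pi_XA$ the induced surjection. Then $D^\bullet(X,A)$ consists of the elements of $C_b^\bullet(\Pi X)$ that vanish on the simplices of $\Pi_XA$.

The alternation operator $\alt$ is a cochain map of norm at most $1$. It is boundedly homotopic to the identity, through a homotopy whose value on a tuple involves only tuples with entries among the given ones. Hence both $\alt$ and the homotopy preserve $D^\bullet(X,A)$.

\subsection{Mapping cones}
As in \cite{Par03}, consider the complex
\[
C_b^n(\Pi X)\oplus C_b^{n-1}(\Pi A),\qquad\delta(c,b)=(\delta c,\,i^*c-\delta b),
\]
and its analogue for singular cochains. By the Mapping Theorem and the Five Lemma, the two have the same cohomology. The map $c\mapsto(c,0)$ identifies $H^n_b(X,A)$ with the cohomology of the singular one. We may therefore say that a cocycle $(c,b)$ \emph{represents} a class $\gamma\in H^n_b(X,A)$; no claim on norms is made here. The class $\partial^*[b]$ is represented by $(0,-b)$.

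Dually, $H_n(\Pi X,\Pi A)$ is the homology of $C_n(\Pi X)\oplus C_{n-1}(\Pi A)$ with $\partial(z,y)=(\partial z-i_*y,-\partial y)$. We use the same notation for a homomorphism of groups. A singular relative cycle $z$ gives the cycle $(z,\partial z)$. If $(c,b)$ represents $\gamma$ and $(z,y)$ represents the image of $\alpha\in H_n(X,A)$, then
\begin{equation}\label{eq:pair}
\langle\gamma,\alpha\rangle=c(z)-b(y).
\end{equation}

\subsection{Means}
A \emph{mean} on a set is a positive linear functional on its bounded functions that takes the value $1$ on the constant $1$. Means can be pushed forward, and they can be iterated like integrals. Fubini's theorem fails for means, so we always specify the order of iteration.

\section{Block simplices}\label{sec:block}

\begin{defn}
A \emph{block $k$-simplex} of $(X,A)$ consists of a $k$-simplex of $\Pi X$, a family of disjoint non-empty subsets of $\{0,\dots,k\}$ called \emph{blocks}, and a lift to $\Pi A$ of the face spanned by each block.
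\end{defn}

Faces are defined by restricting all the data. Block simplices thus form a $\Delta$-complex $\cP$, with a forgetful map $\lambda\colon\cP\to\Pi X$. The simplices in which one block contains all the vertices form a subcomplex $\cQ$, which we identify with the complex of simplices of $\Pi A$.

\begin{prop}\label{prop:block}
Let $n\geq2$, and let $(c,b)$ represent a class of $H^n_b(X,A)$ that contains a relative cocycle of norm at most $1$. Then $b$ extends to a cochain $u\in C_b^{n-1}(\cP)$ such that $\|\lambda^*c-\delta u\|_\infty\leq1$.
\end{prop}

We first construct compatible means on spaces of maps. Let $(P,Q)$ be a pair of finite-dimensional $\Delta$-complexes whose closed simplices are embedded. Call a finite subcomplex $K\subseteq P$ \emph{admissible} if both $K$ and $K\cap Q$ are disjoint unions of closed simplices, possibly empty.

\begin{lemma}\label{lem:means}
Let $\varphi\colon P^1\to Y$ be a continuous map that extends over $P^2$. For each admissible $K$ and each map $a\colon K\cap Q\to Y$ agreeing with $\varphi$ on the $1$-skeleton, there is a mean $m_{K,a}$ on the set of maps $K\to Y$ extending $a$ and $\varphi|_{K^1}$. These means can be chosen so that restriction to an admissible $K'\subseteq K$ sends $m_{K,a}$ to $m_{K',a|K'\cap Q}$.
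\end{lemma}

\begin{proof}
For $k\geq2$, the groups $\pi_k(Y,\varphi(x))$ form a local system $\pi_k$ on $P$. Admissibility and the long exact sequence of the pair give
\begin{equation}\label{eq:vanish}
H^j(K,K\cap Q;\pi_k)=0\qquad(j\geq2).
\end{equation}
For each $k\geq2$, fix an invariant mean on the abelian group $C^{k-1}(P,Q;\pi_k)$. Also fix a \emph{preferred} map in each homotopy class, relative to the boundary, of maps $\Delta^k\to Y$.

Let $E_k$ be the set of maps $K^k\cup(K\cap Q)\to Y$ that extend $a$ and $\varphi|_{K^1}$ and can be extended over the $(k+1)$-simplices of $K$. The set $E_1$ has one element. For $k\geq2$ and $e\in E_{k-1}$, let $T(e)\subseteq E_k$ consist of the extensions of $e$ that are preferred on each $k$-simplex outside $Q$.

We use elementary obstruction theory \cite[Chapter VI]{Whi78}. The group $C^k(K,K\cap Q;\pi_k)$ acts freely and transitively on the extensions of $e$ by preferred $k$-simplices. Such an extension lies in $E_k$ exactly when its obstruction cocycle in $C^{k+1}(K,K\cap Q;\pi_k)$ is zero. Acting by a cochain $d$ changes this cocycle by $\pm\delta d$. By \eqref{eq:vanish} with $j=k+1$, the set $T(e)$ is non-empty, and it is a single orbit of the group of relative $k$-cocycles. By \eqref{eq:vanish} with $j=k$, the group $C^{k-1}(P,Q;\pi_k)$ acts transitively on $T(e)$, through restriction and coboundary.

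Push the fixed invariant mean forward to $T(e)$ by an orbit map. By invariance, the result does not depend on the base point of the orbit. Restriction to $K'$ is equivariant, so it respects these means. Now define $m_{K,a}$ by iterating the means for $k=2,3,\dots,\dim P$, with $k=2$ outermost.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $P$ be the $\Delta$-complex whose $k$-simplices are the pairs $(\sigma,\ell)$, where $\sigma$ is a block $k$-simplex and $\ell\colon\{0,\dots,k\}\to\{0,\dots,n\}$ is injective. Let $Q$ be the preimage of $\cQ$. The vertices of a simplex of $P$ are distinct, so each closed simplex $K$ is embedded. It is admissible, because $K\cap Q$ is the union of the faces spanned by the blocks.

Choose $\varphi\colon(P^1,Q^1)\to(X,A)$ sending each edge to a path in its prescribed class, taken in $\Pi A$ for the edges of $Q$. Then $\varphi$ extends to $P^2\to X$, and $\varphi|_{Q^1}$ extends to $Q^2\to A$. Apply Lemma \ref{lem:means} to $(Q,\emptyset)$ with target $A$, to get a mean on maps $a\colon K\cap Q\to A$. Then apply it to $(P,Q)$ with target $X$, to get a mean on the extensions of each $a$ to $K$. Iterating in this order gives a mean on singular simplices for each $(\sigma,\ell)$. Finally, average uniformly over $\ell$.

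All three steps are compatible with faces. In degrees at most $n$ we obtain a cochain map
\[
m\colon C_b^\bullet(X)\to C_b^\bullet(\cP)
\]
of norm at most $1$. The singular simplices involved have the prescribed edges, and they lie in $A$ when $\sigma\in\cQ$. Hence $m(c)=\lambda^*c$, and $m(u_1)|_\cQ=b$ whenever $u_1|_A=b$.

Let $c_1$ be a relative cocycle of norm at most $1$ in the given class. There are bounded singular cochains $u_1$ and $v$ with $c-c_1=\delta u_1$ and $b=u_1|_A-\delta v$. After subtracting from $u_1$ the coboundary of the extension of $v$ by zero, we may assume that $u_1|_A=b$. Then $u=m(u_1)$ extends $b$, and $\lambda^*c-\delta u=m(c_1)$.
\end{proof}

\begin{cor}\label{cor:block}
Let $n\geq2$ and $\alpha\in H_n(X,A)$. Let $z\in C_n(\cP)$ be such that $\partial z\in C_{n-1}(\cQ)$ and $(\lambda_*z,\partial z)$ represents the image of $\alpha$ in $H_n(\Pi X,\Pi A)$. Then $\|\alpha\|_1\leq\|z\|_1$.
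\end{cor}

\begin{proof}
Apply Proposition \ref{prop:block} to a cocycle that realizes $\|\alpha\|_1$. By \eqref{eq:pair},
\[
\|\alpha\|_1=c(\lambda_*z)-b(\partial z)=(\lambda^*c-\delta u)(z)\leq\|z\|_1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:decomp}}\label{sec:decomp}

\subsection{Lifting simplices by means}
Means on a group $G$ form a semigroup under the convolution
\[
(\mu\nu)(f)=\mu\bigl(x\mapsto\nu(y\mapsto f(xy))\bigr).
\]
The map $\mu\mapsto\mu\nu$ is affine and weak-$*$ continuous. We identify group elements with point masses. We claim no novelty for the next lemma: it is a form of the splitting of inflation \cite{Pre26}, and minimal ideals of convolution semigroups are studied in a similar way in \cite{CG22}.

\begin{lemma}\label{lem:section}
Let $G\to\bar G$ be a group epimorphism. There are means $p_g$, for $g\in\bar G$, such that $p_g$ is supported on the fibre over $g$ and $p_gp_h=p_{gh}$.
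\end{lemma}

\begin{proof}
Let $\cM_g$ be the compact convex set of means on the fibre over $g$, so that $\cM_g\cM_h\subseteq\cM_{gh}$. By Zorn's lemma, $\cM_1$ has a minimal non-empty closed left ideal $I$.

Let $\nu\in I$. Minimality gives $I=\cM_1\nu$, so $I$ is convex. By the Markov--Kakutani theorem, $\mu\mapsto\mu\nu$ has a fixed point in $I$. Its fixed points in $I$ form a closed left ideal, so $\mu\nu=\mu$ for all $\mu\in I$.

Fix $p\in I$. It follows that $p\xi p=p$ for every $\xi\in\cM_1$. If $\mu,\mu'\in\cM_g$ and $x\in G$ lies over $g$, then
\[
p\mu p=p\mu\cdot p(x^{-1}p\mu')p=p(\mu px^{-1})p\cdot\mu'p=p\mu'p.
\]
Thus $p\cM_gp$ has a single element $p_g$. Finally, $p_gp_h\in p\cM_{gh}p$.
\end{proof}

Choose a base point in each component of $A$, and paths from it to all points of that component. Lemma \ref{lem:section} then gives a mean $p_g$ on the lifts to $\Pi A$ of each morphism $g$ of $\Pi_XA$, with $p_gp_h=p_{gh}$.

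Lifting a simplex $(g_{ij})$ of $\Pi_XA$ amounts to lifting $g_{01},g_{12},\dots,g_{k-1,k}$. We iterate the corresponding means, with $p_{g_{01}}$ outermost, and call the result the \emph{mean lift} of the simplex. The identity $p_gp_h=p_{gh}$ shows that mean lifts are compatible with faces. They define a cochain map
\[
s\colon C_b^\bullet(\Pi A)\to C_b^\bullet(\Pi_XA),\qquad s\rho^*=\mathrm{id}.
\]

Now consider any simplex $(g_{ij})$ of $\Pi X$. Divide its vertices lying in $A$ into blocks, putting $i$ and $j$ in the same block when $g_{ij}\in\Pi_XA$. Iterate the mean lifts of the blocks in some order, and average over all orders. A uniformly chosen order induces a uniformly chosen order on the blocks of a face. We therefore get a cochain map
\[
\hat s\colon C_b^\bullet(\cP)\to C_b^\bullet(\Pi X)
\]
with $\|\hat s\|\leq1$, $\hat s\lambda^*=\mathrm{id}$, and $(\hat su)|_{\Pi_XA}=s(u|_\cQ)$.

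\subsection{The decomposition}
Represent $\gamma$ by $(c,b)$. After adding a coboundary we may assume that $c$ is alternating. Take $u$ from Proposition \ref{prop:block}, and set
\[
f_0=\lambda^*c-\delta u,\qquad f=\hat sf_0=c-\delta\hat su,\qquad b_0=\rho^*sb-b.
\]
The cocycle $f_0$ vanishes on $\cQ$ and has norm at most $1$. Hence $f\in D^n(X,A)$ and $\|f\|_\infty\leq1$. Since
\[
(c,b)-\delta(\hat su,0)=(f,-b_0),
\]
the cochain $b_0$ is a cocycle, and $\gamma=[f]+\partial^*\beta$ with $\beta=[b_0]$.

We have $sb_0=0$. On a component of $A$ with amenable kernel, $\rho^*$ is an isomorphism in bounded cohomology, and so is its left inverse $s$. Thus $\beta$ vanishes on that component.

It remains to bound $\beta$. Let $\tau$ be a $k$-simplex of $\Pi A$, and let $0\leq j\leq k$. Repeat the $j$-th vertex of $i(\tau)$, obtaining a simplex with vertices $0,\dots,j,j',\dots,k'$. Give it the two blocks $\{0,\dots,j\}$ and $\{j',\dots,k'\}$. Lift the first block as in $\tau$, and use the mean lift on the second. This defines a mean $\tau_j$ on block $(k+1)$-simplices. For $v\in C_b^{k+1}(\cP)$ put
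\[
(hv)(\tau)=\sum_{j=0}^k(-1)^j\tau_j(v).
\]
Mean lifts are compatible with faces, so the usual prism computation gives
\[
h\delta u+\delta hu=\rho^*sb-b=b_0.
\]
Also $h\lambda^*c=0$, because $c$ is alternating and every simplex involved has a repeated vertex. Hence $\beta=[-hf_0]$. In degree $k=n-1$ the sum has $n$ terms, so $\|hf_0\|_\infty\leq n$. \qed

\section{Proof of Theorems \ref{thm:super} and \ref{thm:add}}\label{sec:gluing}

Fix an amenable gluing. Let $N=M_1\sqcup\dots\sqcup M_k$, let $q\colon N\to M$ be the quotient map, and put $B=q^{-1}(\partial M)$. Comparing local orientations shows that
\begin{equation}\label{eq:fund}
q_*[N,\partial N]\text{ is the image of }[M,\partial M]\text{ in }H_n(M,q(\partial N)).
\end{equation}
Taking boundaries, $q_*[\partial N]$ is the image of $[\partial M]$ in $H_{n-1}(q(\partial N))$.

\subsection{Extension of cocycles}
Let $Y$ be either $N$ or $\partial N$. In both cases the $S_i^\pm$ are $\pi_1$-injective in $Y$. A \emph{wall} is a component of the preimage of some $S_i^\pm$ in the universal covering of a component of $Y$.

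Wall stabilizers are amenable, so we can choose a mean on each wall, equivariantly under deck transformations. If the wall has non-empty boundary, we take the mean to be supported on that boundary. For a point $x$, let $\mu_x$ be the mean of the wall containing $x$ if there is one, and the point mass at $x$ otherwise. For $f\in C_b^r(\Pi Y)$, let $f(\mu_{x_0},\dots,\mu_{x_r})$ be the iterated mean with the first variable outermost, and define
\[
f^\sharp=\alt\bigl((x_0,\dots,x_r)\mapsto f(\mu_{x_0},\dots,\mu_{x_r})\bigr).
\]
The map $f\mapsto f^\sharp$ is a cochain map of norm at most $1$. The value of $f^\sharp$ does not change when an entry moves within a wall. In particular, it is zero when two entries lie in the same wall.

Before alternation, this map is homotopic to the identity through
\[
f\longmapsto\sum_j(-1)^jf(x_0,\dots,x_j,\mu_{x_j},\dots,\mu_{x_{r-1}}).
\]
Suppose that $A\subseteq Y$ has the following property: whenever $x$ lies in a component of the preimage of $A$, the mean $\mu_x$ is supported in that component. Then the map and the homotopy preserve $D^\bullet(Y,A)$. So $[f^\sharp]=[f]$ in $H^r_b(Y,A)$ for every cocycle $f\in D^r(Y,A)$. This applies to $A=\emptyset$ and to $A=\partial N$.

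The next lemma is the barycentre construction of \cite{Gro82,BBF+14,Kue15}.

\begin{lemma}\label{lem:extend}
Let $r\geq2$, and let $f\in C_b^r(\Pi Y)$ be a cocycle. There is a cocycle $\hat f\in C_b^r(\Pi(q(Y)))$ with $q^*\hat f=f^\sharp$ and $\|\hat f\|_\infty\leq\|f\|_\infty$. If $Y=N$ and $f\in D^r(N,\partial N)$, then $\hat f\in D^r(M,q(\partial N))$.
\end{lemma}

\begin{proof}
The universal covering of a component of $q(Y)$ is a tree of spaces. Its vertex spaces $Y_v$ are universal coverings of components of $Y$, and its edge spaces are walls. Put $p_v(x)=x$ if $x\in Y_v$. Otherwise, let $p_v(x)$ be any point of the wall of $Y_v$ that faces $x$. Define
\[
\hat f(x_0,\dots,x_r)=\sum_vf^\sharp(p_vx_0,\dots,p_vx_r).
\]
The terms do not depend on the choices made.

Let $v\neq v'$. For every $x$, either $p_vx$ lies in the wall of $Y_v$ facing $Y_{v'}$, or $p_{v'}x$ lies in the wall of $Y_{v'}$ facing $Y_v$. Among $r+1\geq3$ points, two satisfy the same alternative. So at most one term of the sum is non-zero, and $\hat f$ is an invariant cocycle of norm at most $\|f\|_\infty$. If all the $x_i$ lie in $Y_v$, then only the term indexed by $v$ can be non-zero. This gives $q^*\hat f=f^\sharp$.

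For the last claim, fix $v$. As $x$ varies in the preimage of $q(\partial N)$, the point $p_vx$ lies in $\partial Y_v$, and the component of $\partial Y_v$ containing it is locally constant. Hence every term vanishes on tuples contained in one component of that preimage.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super}}
Apply Theorem \ref{thm:decomp} to a cocycle that realizes $\|N,\partial N\|=\sum_j\|M_j,\partial M_j\|$. Using Lemma \ref{lem:extend} and \eqref{eq:fund}, we get
\begin{align*}
\|N,\partial N\|&=\langle f^\sharp,[N,\partial N]\rangle+\langle\beta,[\partial N]\rangle\\
&=\langle\hat f,[M,\partial M]\rangle+\langle\beta,[\partial N]\rangle\leq\|M,\partial M\|+n\cE.
\end{align*}
This is the first inequality.

If $n=2$, then $\cE=0$ and the second inequality follows. If $n\geq3$, apply Lemma \ref{lem:extend} with $Y=\partial N$ and $r=n-1$ to a cocycle that realizes $\|\partial N\|$. Since $q_*[\partial N]$ is the image of $[\partial M]$, we obtain $\|\partial N\|\leq\|\partial M\|$. By \eqref{eq:bdry},
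\[
\cE\leq\|\partial N\|\leq(n+1)\|M,\partial M\|.
\]
The second inequality now follows from the first. \qed

\subsection{Proof of Theorem \ref{thm:add}}
By Theorem \ref{thm:super}, it suffices to show that $\|M,\partial M\|\leq\|N,\partial N\|+n\cE$.

Consider the inclusions $B\subseteq\partial N$ and $\partial M\subseteq q(\partial N)$. In each case the closed gluing submanifolds are components of the larger space, and they have amenable fundamental group. Apart from these, van Kampen's theorem shows that the inclusions are bijective on components and on fundamental groups. So both induce isometric isomorphisms in bounded cohomology in positive degrees. By the Five Lemma, the maps
\[
H_b^n(M,q(\partial N))\to H^n_b(M,\partial M),\qquad H^n_b(N,\partial N)\to H^n_b(N,B)
\]
are isomorphisms.

Let $\gamma\in H^n_b(M,\partial M)$ be the class of a cocycle that realizes $\|M,\partial M\|$, and let $\gamma'\in H^n_b(M,q(\partial N))$ be its preimage. Theorem \ref{thm:decomp}, applied to $(N,B)$, gives $q^*\gamma=[f]+\partial^*\beta$. The class $\beta$ extends to a class $\beta'\in H_b^{n-1}(\partial N)$ of seminorm at most $n$, which vanishes on the components with amenable kernel.

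Our hypothesis implies that the boundary of every wall is empty or connected. Hence $A=B$ has the property stated before Lemma \ref{lem:extend}, and $[f^\sharp]=[f]$ in $H^n_b(N,B)$.

We claim that $f^\sharp\in D^n(N,\partial N)$. A component of the preimage of $\partial N$ is either a wall without boundary, or the union of a component $C$ of the preimage of $B$ with its adjacent walls. In the first case $f^\sharp$ vanishes on tuples in the component by alternation. In the second case it vanishes because all the means involved are supported in $C$.

The classes $q^*\gamma'$ and $[f^\sharp]+\partial^*\beta'$ have the same image in $H^n_b(N,B)$, so they are equal. By \eqref{eq:fund},
\[
\|M,\partial M\|=\langle q^*\gamma',[N,\partial N]\rangle\leq\|N,\partial N\|+n\cE,
\]
as required. \qed

\begin{proof}[Proof of Corollary \ref{cor:add}]
In case (1), $\pi_1(\partial S_i^\pm)$ injects into $\pi_1(M_j)$, and hence so does $\pi_1(S_i^\pm)$. In case (2), the $S_i^\pm$ are discs with simply connected boundary. In case (3), they are closed and $\pi_1$-injective. Thus Theorem \ref{thm:add} applies in all three cases, with $\cE=0$.
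\end{proof}

\section{Efficient cycles with large boundary}\label{sec:class}

From now on $n\geq4$. Let $F$ be a free group of finite rank, viewed as the vertex set of its Cayley tree. Let $B_R$ be the closed ball of radius $R$ about $1$. For a subtree $C$, let $\pr_C$ be the nearest point projection, applied to tuples entry by entry. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $x$ has at least three entries and the entries of $\pr_Cx$ are distinct, then $C$ contains the median of the first three entries of $x$.
\end{itemize}
For an alternating function $\theta\colon(B_R)^n\to\R$, define an $(n-1)$-cochain on $F$ by
\[
b_\theta(x)=\sum_{g\in F}\theta\bigl(\pr_{B_R}(g^{-1}x)\bigr).
\]
The sum is finite by $(*)$.

If $F\leq\Gamma$ and $\alpha\in H_n(\Gamma)$, let $\cZ(\alpha)$ be the set of chains $z\in C_n(\Gamma)$ with $\partial z\in C_{n-1}(F)$ that represent the image of $\alpha$ in $H_n(\Gamma,F)$. Put
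\[
K_0=1+(n+1)^3(n+3),\qquad\varepsilon_0=\bigl(K_0+2(n+1)\bigr)^{-1}.
\]

\begin{prop}\label{prop:class}
There are a finitely presented group $\Gamma$, a free subgroup $F$ of finite rank, a class $\alpha\in H_n(\Gamma)$ represented by a closed smooth manifold, an integer $R$, and an alternating function $\theta\colon(B_R)^n\to\R$ such that:
\begin{enumerate}
\item some $z\in\cZ(\alpha)$ has $\|z\|_1<\varepsilon_0$;
\item every $z\in\cZ(\alpha)$ with $\|z\|_1<\varepsilon_0$ satisfies $|b_\theta(\partial z)|\geq1$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{The construction}
Let $Z$ be a closed connected smooth $n$-manifold with $\|Z\|\geq2$, for instance a hyperbolic manifold of large volume. Let $Z^1$ be the $1$-skeleton of a triangulation. Every element of $D^n(Z,Z^1)$ vanishes on the simplices of the triangulation. By Theorem \ref{thm:decomp} and duality, the image of $[Z]$ in $H_n(Z,Z^1)$ has seminorm zero. So there are singular chains $u$ in $Z$ and $w$ in $Z^1$ such that $u-w$ is a fundamental cycle and $\|u\|_1$ is as small as we like. Put $v=\partial w=\partial u$. Note that $w\neq0$ once $\|u\|_1<2$.

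The simplices of $w$ and their faces form a finite $n$-dimensional $\Delta$-complex mapping to $Z^1$. Attach finitely many edges and triangulated discs, so that the complex becomes connected and the map becomes an isomorphism on fundamental groups. Let $L$ be the second barycentric subdivision, and let $\phi\colon L\to Z$ be the resulting map. Then $F=\pi_1(L)$ is free of finite rank. Moreover, $L$ is a flag simplicial complex whose vertices are coloured by $0,\dots,n$, with adjacent vertices coloured differently.

Let $L_i$ be the union of the closed stars of the vertices of colour $i$, taken in the barycentric subdivision $L'$ of $L$. Every simplex of $L'$ lies in some $L_i$. Regard $v$ and $w$ as singular chains in $L$, and subdivide $u$, $v$ and $w$ barycentrically three times. This multiplies their norms by at most $((n+1)!)^3$. We may therefore assume that every simplex of $w$ lies in some $L_i$, that $\partial u=\phi_*v$, and that
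\begin{equation}\label{eq:small}
2^{n+1}\bigl(\|u\|_1+n\|v\|_1\bigr)<\varepsilon_0.
\end{equation}

We now use Davis' reflection construction \cite{Dav08}. Let $\Omega=(\mathbb Z/2)^{n+1}$, with basis $e_0,\dots,e_n$, and let $|e|$ be the number of non-zero coordinates of $e\in\Omega$. Let $U$ be the quotient of $\Omega\times L$ by the relations $(e,x)\sim(e+e_i,x)$ for $x\in L_i$. We form two connected spaces from $U$.
\begin{itemize}
\item The space $Y$ is obtained by coning off every $\{e\}\times L$. It is the quotient of the Davis complex of the right-angled Coxeter group with nerve $L$ by the kernel of the colouring homomorphism to $\Omega$. Thus $Y$ is a cube complex whose vertices are the cone points, and every vertex link is $L$. Let $o$ be the vertex corresponding to $e=0$.
\item The space $X$ is obtained by attaching the mapping cylinder of $\phi$ to $\{e\}\times L$ for every $e\neq0$. Let $Z_e$ be the corresponding copy of $Z$.
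\end{itemize}
Put $\Gamma=\pi_1(X)$ and $\Gamma'=\pi_1(Y\setminus\{o\})$. The inclusion of $A=\{0\}\times L$ in $X$, and the map collapsing each $Z_e$ to a point, give homomorphisms $F\to\Gamma\to\Gamma'$. Their composition is injective by Lemma \ref{lem:quasi} below. Define
\[
\alpha=-\sum_{e\neq0}(-1)^{|e|}[Z_e],
\]
regarded as a class in $H_n(X)$ or in $H_n(\Gamma)$. The map $X\to Z$ induced by $\phi$ sends $\alpha$ to $[Z]$. Hence there is an alternating cocycle $c$ on $\Gamma$ with
\begin{equation}\label{eq:c}
\|c\|_\infty\leq1,\qquad\langle c,\alpha\rangle\geq2.
\end{equation}

Let $v_e$ and $w_e$ be the copies of $v$ and $w$ in $\{e\}\times L$. Then $\sum_e(-1)^{|e|}w_e=0$, because the copies of a simplex in $L_i$ indexed by $e$ and $e+e_i$ cancel. For $e\neq0$, add to the copy of $u$ in $Z_e$ a prism over $v$. This gives a chain $u_e$ with $\partial u_e=v_e$ and $\|u_e\|_1\leq\|u\|_1+n\|v\|_1$, such that $u_e-w_e$ represents $[Z_e]$. The chain $z=-\sum_{e\neq0}(-1)^{|e|}u_e$ satisfies
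\[
z-w_0=-\sum_{e\neq0}(-1)^{|e|}(u_e-w_e).
\]
So $z$ represents the image of $\alpha$ in $H_n(X,A)$, and $\|z\|_1<\varepsilon_0$ by \eqref{eq:small}. Joining every point to a base point, within $A$ for the points of $A$, gives a norm non-increasing chain map $C_\bullet(X)\to C_\bullet(\Gamma)$ that sends $C_\bullet(A)$ to $C_\bullet(F)$. This proves Proposition \ref{prop:class}(1).

\subsection{Extending cochains from the free subgroup}
The next lemma adapts the extension of quasi-cocycles by Frigerio, Pozzetti and Sisto \cite{FPS15}. It is essential that the final bound depends only on $n$.

\begin{lemma}\label{lem:quasi}
The homomorphism $F\to\Gamma'$ is injective. Moreover, there is $d_0$ with the following property. Every alternating $(n-1)$-cochain $\psi$ on $F$ that vanishes on tuples of diameter at most $d_0$ extends to a cochain $\Theta\psi$ on $\Gamma$ with
\[
\|\delta\Theta\psi\|_\infty\leq(n+1)^3\|\delta\psi\|_\infty.
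\]
The cochains $\psi$ and $\Theta\psi$ need not be bounded.
\end{lemma}

\begin{proof}
Complete the universal covering of $Y\setminus\{o\}$ by adding one vertex for each component of the preimage of a small punctured ball about $o$. The result is a simply connected, finite-dimensional cube complex $\hat Y$. Its links are coverings of $L$, and so they are flag. By Gromov's criterion \cite[Chapter II.5]{BH99}, $\hat Y$ is CAT(0). The group $\Gamma'$ acts transitively on the added vertices, and one of them, $\hat o$, has stabilizer the image of $F$.

Radial projection retracts the complement of the added vertices onto a small sphere about $\hat o$. That complement is simply connected, so the link of $\hat o$ is simply connected too. This link is the covering of $L$ associated with the kernel of $F\to\Gamma'$. Hence the kernel is trivial.

Fix a point $y$ at distance $1/4$ from $\hat o$. The group $F$ acts freely, properly and cocompactly on the link of $\hat o$. Choose a bounded set $J$ of orbit representatives that contains the direction of $y$. For $g\in\Gamma'$, let $\pi(g)\in F$ be the element such that the direction from $\hat o$ to $gy$ lies in $\pi(g)J$. The map $\pi$ is $F$-equivariant and is the identity on $F$. Choose $d_0$ so that $d(\pi(g),\pi(g'))>d_0$ forces the two directions to be at distance at least $2\pi$ in the length metric of the link. Define
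\[
\Theta\psi(g_1,\dots,g_n)=\sum_{hF\in\Gamma'/F}\psi\bigl(\pi(h^{-1}g_1),\dots,\pi(h^{-1}g_n)\bigr).
\]

Consider a tuple $(g_1,\dots,g_r)$ with $r\geq3$, and put $y_i=g_iy$. Call a coset $hF$ \emph{relevant} if the elements $\pi(h^{-1}g_i)$ are distinct and form a set of diameter greater than $d_0$. In that case the directions from $h\hat o$ to the $y_i$ are distinct, and two of them are at distance at least $2\pi$. Any third direction is at distance at least $\pi$ from one of these two. So there are distinct $i,j,l$ such that the geodesics $[y_i,y_j]$ and $[y_i,y_l]$ both pass through $h\hat o$ and separate there. The triple $(i,j,l)$ determines $h\hat o$. Thus there are at most $r^3$ relevant cosets.

Taking $r=n$ shows that the sum defining $\Theta\psi$ is finite. The cochain $\delta\Theta\psi$ is given by the same formula applied to $\delta\psi$, which is also alternating and vanishes on tuples of diameter at most $d_0$. Taking $r=n+1$ gives the required bound.

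If all the $g_i$ lie in $F$, then the geodesics $[y_i,y_j]$ stay within distance $1/4$ of $\hat o$. Only the coset $F$ can then be relevant, so $\Theta\psi$ extends $\psi$. Finally, pull $\Theta\psi$ back from $\Gamma'$ to $\Gamma$.
\end{proof}

\subsection{Localizing a primitive}
The cocycle $c$ has a primitive on $F$, which need not be bounded. We use percolation on the Cayley tree to approximate it by cochains of the form $b_\theta$.

\begin{lemma}\label{lem:perc}
There are alternating $(n-1)$-cochains $b$ and $b_t$ on $F$, for $0<t<1$, such that:
\begin{enumerate}
\item $\delta b=c|_F$ and $\|\delta b_t\|_\infty\leq1$;
\item $b_t\to b$ pointwise as $t\to0$;
\item each $b_t$ is a uniform limit of cochains of the form $b_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with chains of tuples, and write $x_0*$ for the operation of prefixing $x_0$. Let $\iota(x_0,x_1)$ be the signed sum of the edges of the Cayley tree along $[x_0,x_1]$. Then $\iota\partial=0$ on $2$-chains. Define equivariant maps by
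\[
h_1(x)=x_0*(x-\iota x),\qquad h_k(x)=x_0*(x-h_{k-1}\partial x)\quad(k\geq2).
\]
By induction, the chains in parentheses are cycles, $\partial h_k+h_{k-1}\partial=\mathrm{id}$ for $k\geq2$, and $\|h_k(x)\|_1$ grows at most linearly in $\diam x$. So $b=\alt(c\circ h_{n-1})$ satisfies $\delta b=c|_F$, and for some constant $K_1$,
\begin{equation}\label{eq:growth}
|b(x)|\leq K_1(1+\diam x).
\end{equation}

Delete each edge of the Cayley tree independently with probability $t$. Call the remaining components \emph{clusters}, and put
\[
b_t(x)=\Ex\sum_{C\text{ cluster}}b(\pr_Cx).
\]
By $(*)$, at most one cluster contributes. The same is true in the formula $\delta b_t(x)=\Ex\sum_Cc(\pr_Cx)$, which proves (1). For fixed $x$, every contributing projection lies in the finite convex hull of $x$. The probability that an edge of this hull is deleted tends to $0$ with $t$. This proves (2).

Fix $t$. Define $b_{t,R}$ like $b_t$, but keep only the projections of diameter less than $R$. Suppose that $C$ contributes, and let $x_*\in C$ be the median from $(*)$. Then $\pr_Cx_i$ is the last vertex of $[x_*,x_i]$ before the first deleted edge. Hence the probability of a contributing projection of diameter at least $r$ is at most $n(1-t)^{r/2}$, whatever $x$ is. Together with \eqref{eq:growth}, this shows that $b_{t,R}\to b_t$ uniformly as $R\to\infty$.

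It remains to write $b_{t,R}$ in the form $b_\theta$. Let $P_x(y)$ be the probability that $\pr_Cx=y$, where $C$ is the cluster containing the first entry $y_1$ of $y$. Then
\[
b_{t,R}(x)=\sum_{g\in F}\theta_0(g^{-1}x),\qquad\theta_0(x)=\sum_{y_1=1,\ \diam y<R}b(y)P_x(y).
\]
The event $\pr_Cx=y$ says that no edge of the hull of $y$ is deleted, and that the first edge of $[y_i,x_i]$ is deleted whenever $x_i\neq y_i$. For $y$ with entries in $B_{R-1}$, this event is unchanged when $x$ is replaced by $\pr_{B_R}x$. So $\theta_0(x)=\theta_0(\pr_{B_R}x)$. Also, $\theta_0$ vanishes on tuples with a repeated entry. Since $b_{t,R}$ is alternating, it equals $b_\theta$, where $\theta$ is the alternation of $\theta_0$ restricted to $(B_R)^n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:class}(2)}
There are finitely many orbits of $n$-tuples of diameter at most $d_0$. Choose $t$ so that $|b_t-b|\leq1$ on these tuples. Then choose $R$ and $\theta$ with $\|b_t-b_\theta\|_\infty\leq1$. Let $\psi$ equal $b_t-b$ on tuples of diameter greater than $d_0$, and $0$ on the others. Then
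\[
\|\delta\psi\|_\infty\leq1+1+(n+1)=n+3,\qquad\|b+\psi-b_\theta\|_\infty\leq2.
\]
By Lemma \ref{lem:quasi}, the cocycle $c'=c+\delta\Theta\psi$ has norm at most $K_0$, and $c'|_F=\delta(b+\psi)$.

Let $z\in\cZ(\alpha)$ with $\|z\|_1<\varepsilon_0$. There is $z'\in C_n(F)$ such that $z-z'$ is a cycle representing $\alpha$. By \eqref{eq:c},
\begin{align*}
2\leq c'(z-z')&=c'(z)-(b+\psi)(\partial z)\\
&\leq\bigl(K_0+2(n+1)\bigr)\|z\|_1+|b_\theta(\partial z)|\leq1+|b_\theta(\partial z)|.
\end{align*}
This completes the proof of Proposition \ref{prop:class}. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Take $\Gamma,F,\alpha,R,\theta$ from Proposition \ref{prop:class}. Since $F$ is residually finite, it has a subgroup $F_0$ of finite index $d$ with $F_0\cap B_{2R}=\{1\}$. For each left coset $O$ of $F_0$, the balls $gB_R$ with $g\in O$ are pairwise disjoint.

\subsection{Rerouting cycles through a free factor}
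Let $H$ be a group, and put $G=F*H$. Since $n-1\geq2$, the inclusion of $H$ identifies $H_{n-1}(H)$ with $H_{n-1}(G)$.

\begin{lemma}\label{lem:reroute}
Let $\eta\in H_{n-1}(H)$ have seminorm at most $\Lambda$, and let $\kappa\in\R$ satisfy $|\kappa|(\Lambda+1)\|\theta\|_\infty\leq1$. To every simplex $\tau$ of $F$ of dimension at most $n-1$ one can assign a finite convex combination $\cL\tau$ of its lifts under the retraction $G\to F$, compatibly with faces, in such a way that
\[
[\cL y]=\frac\kappa d\,b_\theta(y)\,\eta
\]
for every cycle $y\in C_{n-1}(F)$.
\end{lemma}

\begin{proof}
\emph{Random functions on a ball.} Represent $\eta$ by an alternating cycle $\zeta$ with $\|\zeta\|_1\leq\Lambda+1$. View $\zeta$ as a finitely supported signed measure on $H\backslash H^n$. Alternation gives $\partial_i\zeta=(-1)^i\partial_0\zeta$, so $0=\partial\zeta=n\,\partial_0\zeta$. Thus all marginals of $\zeta$ on proper subsets of the coordinates vanish. Choose a finitely supported probability measure $\mu\geq|\zeta|/(\Lambda+1)$ that is invariant under permutations of the coordinates.

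For each non-empty $J\subseteq B_R$ with at most $n$ elements, we define a random function $\chi\colon J\to H$, up to left translation. If $J$ has $n$ elements, listed as a tuple $j$, its law is $\mu+\kappa\theta(j)\zeta$. This is a probability measure, and it does not depend on the listing. If $J$ is smaller, its law is the marginal of $\mu$. These laws are compatible with restriction to subsets. For every alternating $(n-1)$-cocycle $\omega$ on $H$ and every $j\in(B_R)^n$, we have
\begin{equation}\label{eq:local}
\Ex\,\omega\bigl(\chi(j_1),\dots,\chi(j_n)\bigr)=\kappa\,\theta(j)\,\langle\omega,\eta\rangle.
\end{equation}
Indeed, $\omega$ has integral zero against $\mu$, and both sides vanish if $j$ has a repeated entry.

\emph{The lift.} Let $x=(x_0,\dots,x_k)$ be a tuple in $F$ with $k\leq n-1$. Choose a left coset $O$ of $F_0$ uniformly at random. For $g\in O$ put $x_i^g=\pr_{B_R}(g^{-1}x_i)$. Choose random functions $\chi_g$ on the sets $\{x_0^g,\dots,x_k^g\}$ as above, independently for different $g$. Only finitely many of these sets have more than one element. Put
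\[
h_{ij}^g=\chi_g(x_i^g)^{-1}\chi_g(x_j^g),\qquad a_{ij}=\prod_g g\,h_{ij}^g\,g^{-1}.
\]
The product runs over the $g\in O$ for which the geodesic $[x_i,x_j]$ meets $gB_R$, in the order in which the balls are met. For all other $g\in O$ we have $h^g_{ij}=1$.

We claim that $a_{ij}a_{jl}=a_{il}$. Collapse each ball $gB_R$, $g\in O$, to a point, and consider the tripod spanned by the images of $x_i,x_j,x_l$. On a ball that lies on the leg of $x_i$ and is not the centre, $x_j$ and $x_l$ have the same projection. So these balls contribute the same initial factor $A_i$ to $a_{ij}$ and to $a_{il}$. The same holds for the other two legs. Hence
\[
a_{ij}=A_i\,(g\,h_{ij}^g\,g^{-1})\,A_j^{-1},
\]
where the middle factor is present only if the centre is a collapsed ball $gB_R$. There are similar formulas for $a_{jl}$ and $a_{il}$, and the claim follows from $h^g_{ij}h^g_{jl}=h^g_{il}$.

The elements $x_i^{-1}a_{ij}x_j$ therefore form a simplex of $G$, namely the orbit of $(a_{0i}x_i)_i$. It lifts the orbit $\tau$ of $x$. Let $\cL\tau$ be its expectation. Translating $x$ and $O$ by the same element of $F$ leaves the lifted simplex unchanged, so $\cL\tau$ is well defined. Compatibility with faces follows from compatibility of the laws of the $\chi_g$ with restriction.

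\emph{The homology class.} The kernel of $G\to F$ is the free product of the groups $gHg^{-1}$, for $g\in F$. Let $r_g$ be the homomorphism from this kernel to $H$ that sends $ghg^{-1}$ to $h$ and kills the other factors. Extend it to a function on $G$ by $r_g(ax)=r_g(a)$, for $a$ in the kernel and $x\in F$. For $\gamma\in G$ we then have $r_g(a\gamma)=r_g(a)r_g(\gamma)$ and $r_g(x\gamma)=r_{x^{-1}g}(\gamma)$.

Let $\omega$ be an alternating $(n-1)$-cocycle on $H$. By these identities, the finite sum
\[
\hat\omega(\gamma_1,\dots,\gamma_n)=\sum_{g\in F}\omega(r_g\gamma_1,\dots,r_g\gamma_n)
\]
is a $G$-invariant cocycle, and it extends $\omega$. We have $r_g(a_{0i}x_i)=h^g_{0i}$ if $g\in O$, and $r_g(a_{0i}x_i)=1$ otherwise. Each $g$ belongs to $O$ with probability $1/d$. So \eqref{eq:local} gives
\[
\hat\omega(\cL\tau)=\frac\kappa d\,b_\theta(\tau)\,\langle\omega,\eta\rangle
\]
for every $(n-1)$-simplex $\tau$. Alternating cocycles separate the elements of $H_{n-1}(H)=H_{n-1}(G)$, and the lemma follows.
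\end{proof}

\subsection{The manifold $M_1$}
Fix a positive integer $m\geq d(\Lambda+1)\|\theta\|_\infty$. The class $m\alpha$ is represented by a map from a closed connected smooth $n$-manifold to $B\Gamma$. Since $\Gamma$ is finitely presented and $n\geq4$, we can make this map an isomorphism on fundamental groups without changing the class. To do so, take connected sums with copies of $S^1\times S^{n-1}$ and perform surgeries on circles.

Embed in this manifold a bouquet of circles representing a basis of $F$. Let $M_1$ be the complement of an open regular neighbourhood of the bouquet. The bouquet has codimension at least $3$. Hence $\partial M_1$ is connected, and $\pi_1(\partial M_1)\to\pi_1(M_1)$ is the inclusion $F\leq\Gamma$. By excision, $[M_1,\partial M_1]$ and $m\alpha$ have the same image in $H_n(\Gamma,F)$. Setting $\nu=\inf\{\|z\|_1:z\in\cZ(\alpha)\}$, we obtain
\begin{equation}\label{eq:lower}
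\|M_1,\partial M_1\|\geq m\nu.
\end{equation}

\subsection{The boundary connected sum}
Let $W$ be as in Theorem \ref{thm:counter}, and put $M=M_1\natural W$ and $H=\pi_1(\partial W)$. Then $\pi_1(M)=\Gamma$ and $\pi_1(\partial M)=G=F*H$. The map $G\to\Gamma$ is the retraction onto $F$. The image of $[\partial M]$ in $H_{n-1}(G)=H_{n-1}(H)$ is the image $\eta$ of $[\partial W]$, and $\|\eta\|_1\leq\Lambda$. Collapsing $W$ to a point gives a map $(M,\partial M)\to(M_1,\partial M_1)$ of degree one. Hence
\begin{equation}\label{eq:degree}
\|M,\partial M\|\geq\|M_1,\partial M_1\|.
\end{equation}

Let $z\in\cZ(\alpha)$ with $\|z\|_1<\varepsilon_0$. We may discard the simplices of $z$ that lie in $F$, since this keeps $z$ in $\cZ(\alpha)$ and does not increase its norm. By Proposition \ref{prop:class}, $|b_\theta(\partial z)|\geq1$. So Lemma \ref{lem:reroute} applies with
\[
\kappa=\frac d{m\,b_\theta(\partial z)}.
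\]

Consider a simplex $(g_{ij})$ of $z$, or a face of one. Put $i$ and $j$ in the same block when $g_{ij}\in F$. Every block has at most $n$ vertices. Lift the blocks to $G$ independently, using $\cL$. This produces a convex combination of block simplices of $(M,\partial M)$, with all vertices at the base point, and the procedure is compatible with faces. Applied to $mz$, it gives a chain $\tilde z\in C_n(\cP)$ with
\[
\lambda_*\tilde z=mz,\qquad\|\tilde z\|_1\leq m\|z\|_1,\qquad\partial\tilde z=m\,\cL(\partial z)\in C_{n-1}(G).
\]
By the choice of $\kappa$, we have $[\partial\tilde z]=\eta$.

We claim that $(\lambda_*\tilde z,\partial\tilde z)$ represents the image of $[M,\partial M]$ in $H_n(\Gamma,G)$. Both classes have boundary $\eta$, so their difference comes from some $\xi\in H_n(\Gamma)$. The retraction $G\to F$ sends both classes to the image of $m\alpha$ in $H_n(\Gamma,F)$. Since $H_n(F)=0$, the map $H_n(\Gamma)\to H_n(\Gamma,F)$ is injective. Hence $\xi=0$, which proves the claim.

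Corollary \ref{cor:block} now gives $\|M,\partial M\|\leq m\|z\|_1$. Taking the infimum over $z$, and using \eqref{eq:lower} and \eqref{eq:degree}, we conclude that
\[
\|M,\partial M\|\leq m\nu\leq\|M_1,\partial M_1\|\leq\|M,\partial M\|.
\]

It remains to exhibit a manifold $W$ of positive simplicial volume. Let $V$ be a closed connected hyperbolic $(n-1)$-manifold, and let $V_0$ be the complement of an open ball in $V$. The boundary of $V_0\times[0,1]$ is $V\#\overline V$. It maps to $V$ with degree one, so it has positive simplicial volume. Surgeries on interior circles turn $V_0\times[0,1]$ into a simply connected manifold $W$ with the same boundary. By \eqref{eq:bdry}, $\|W,\partial W\|>0$. Choosing $M_1$ for $\Lambda=\|\partial W\|$, we obtain
\[
\|M_1\natural W,\partial(M_1\natural W)\|<\|M_1,\partial M_1\|+\|W,\partial W\|.
\]
This completes the proof of Theorem \ref{thm:counter}. \qed

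\end{document}
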